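\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Agreement without label noise: \\
optimal sample complexity in replicable realizable learning}
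\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two learners receive independent samples from the same noiseless classification problem. They share a random seed, and they must output exactly the same classifier. For finite hypothesis classes $H$, we show that the worst-case sample complexity is of order $\log^2|H|/(\eps\rho^2)$, where $\eps$ is the target error and $\rho$ is the probability of disagreement. The best previous lower bound had exponent $3/2$ in $\log|H|$. We also show that $3/2$ is the correct exponent for the number of \emph{labels}, when the marginal distribution is known or enough unlabeled examples are available.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study replicable PAC learning in the realizable case. Fix a domain $\cX$ and a class $H$ of functions from $\cX$ to $\{-1,1\}$. The environment is a distribution $\cD$ on $\cX\times\{-1,1\}$, whose marginal on $\cX$ is denoted by $\mu$. The risk of a classifier $h$ is $L(h)=\P_{(x,y)\sim\cD}(h(x)\neq y)$, and $\cD$ is \emph{realizable} if some $h^*\in H$ has $L(h^*)=0$. Alice and Bob do not know $\cD$. They receive independent samples $S^A,S^B\sim\cD^n$, together with a common random seed $\omega$ which is independent of the samples. Without communicating, they run the same algorithm $\cA$ and output $h^A=\cA(S^A,\omega)$ and $h^B=\cA(S^B,\omega)$. These outputs need not belong to $H$. For $\eps,\delta,\rho\in(0,1)$, we call $\cA$ an \emph{$(\eps,\delta,\rho)$-learner} if, for every realizable $\cD$,
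\begin{equation}\label{eq:def}
\P\big(L(h^A)>\eps\big)\le\delta \qquad\text{and}\qquad \P\big(h^A\neq h^B\big)\le\rho .
\end{equation}
The second condition is called \emph{$\rho$-replicability}. We write $n(H,\eps,\delta,\rho)$ for the smallest sample size of such a learner. All logarithms are natural.

\subsection{Main result and related works}

Replicability was introduced in \cite{ILPS22}, and a close variant in \cite{GKM21}, to formalize the requirement that an experiment repeated on fresh data should reach the same conclusion. Its cost for a finite class is one of the basic questions of the area. Without replicability, $O(\log(|H|/\delta)/\eps)$ examples are enough. Bun et al.\ \cite{BGH23} gave a replicable learner whose sample size is quadratic in $\log|H|$ and polynomial in $1/\eps$ and $1/\rho$. They also proved a nearly quadratic lower bound for \emph{agnostic} learning, but its hard instances have noisy labels. For the realizable case, the best lower bound that we know of is due to Larsen, Mathiasen, Pabbaraju and Svendsen \cite{LMPS26}, and it grows like $\log^{3/2}|H|$ up to lower-order factors. They also gave an almost matching algorithm for their hard instance. This left open whether the true exponent is $3/2$, $2$, or something in between.

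We show that it is $2$. In fact the lower bound holds for every class, in terms of its VC dimension.

\begin{theorem}\label{thm:lower}
Let $\eps\le 2^{-7}$, $\delta\le 1/16$ and $\rho\le 1/8$. Every class $H$ with $2\le\VC(H)<\infty$ satisfies
\[
n(H,\eps,\delta,\rho)\ \ge\ 2^{-20}\,\frac{\VC(H)^2}{\eps\rho^2}.
\]
\end{theorem}

The dependence on $\eps$ and $\rho$ is optimal as well.

\begin{theorem}\label{thm:upper}
Let $H$ be a finite class with $|H|\ge2$. There is an $(\eps,\delta,\rho)$-learner with outputs in $H$ whenever
\[
n\ \ge\ 2^{19}\,\frac{\log^2|H|}{\eps\rho^2}+\frac{8\log(1/\delta)}{\eps}.
\]
This learner is $\rho$-replicable for every distribution $\cD$, realizable or not.
\end{theorem}

Apply Theorem \ref{thm:lower} to the class of all functions on $\lfloor\log_2N\rfloor$ points, and add the classical lower bound $\Omega(\log(1/\delta)/\eps)$ (see Remark \ref{rk:delta}). For $N\ge4$ and parameters as in Theorem \ref{thm:lower}, we obtain the minimax sample complexity up to a universal constant:
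\begin{equation}\label{eq:minimax}
\max_{|H|\le N}\ n(H,\eps,\delta,\rho)=\Theta\left(\frac{\log^2N}{\eps\rho^2}+\frac{\log(1/\delta)}{\eps}\right).
\end{equation}
The same formula holds for each individual class with $\VC(H)=\Theta(\log|H|)$, such as parities or conjunctions.

Theorem \ref{thm:lower} has two further consequences. First, for constant parameters, a differentially private learner needs only $O(\log|H|)$ examples \cite{KLNRS11}. The quadratic loss in the reduction from privacy to replicability \cite{BGH23} is therefore necessary even without label noise. Second, our proof only uses distributions supported on one shattered set. Since $\lfloor\gamma^{-2}\rfloor$ orthonormal vectors are shattered with margin $\gamma$, learning halfspaces with margin $\gamma\le1/2$ in dimension at least $\gamma^{-2}$ requires $\Omega(\gamma^{-4}/(\eps\rho^2))$ examples. This matches the power of $\gamma$ in the inefficient algorithms of \cite{KKLVZ24}.

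Our approach has parallels with the work of Bubeck and Budzinski \cite{BB20} on two-player bandits without communication. They view a strategy as a partition of the space of estimates, and they locate every failure of coordination at an interface of this partition. Their upper bound places an interface at random. Their lower bound runs along a circle of instances: a topological obstruction forces the decision to change somewhere, and a regularity estimate prevents it from changing abruptly. Our lower bound works on a $d$-dimensional torus of realizable distributions, where the total \emph{area} of the interfaces has to be controlled.

Several ingredients have other precedents. An interface argument for a single coin appears in \cite{ILPS22}. The link between replicability and surface area was established for mean estimation in \cite{HIKLY24}. Families of realizable distributions in which a label flips as its mass passes through zero were used in \cite{CMY23} to bound the list size of list-replicable learners (see \cite{BHHLT26} for recent progress on that question). Our integration by parts is of the kind used in fingerprinting arguments \cite{DSSUV15}. Finally, the learner of Theorem \ref{thm:upper} is a smoothed version of the random threshold learner of \cite{BGH23}, with an analysis that takes variances into account. Our learners enumerate $H$, and we make no claim of computational efficiency.

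\subsection{Replacing labeled examples by unlabeled ones}

Most of the examples in Theorem \ref{thm:upper} do not need a label. Suppose that each player also receives $m$ unlabeled examples drawn from $\mu$, independently for the two players. We keep the requirements \eqref{eq:def}, for realizable $\cD$.

\begin{theorem}\label{thm:semi}
There is a universal constant $C$ such that every finite class $H$ with $|H|\ge2$ has an $(\eps,\delta,\rho)$-learner using $n$ labeled and $m$ unlabeled examples, whenever
\[
n\ge\frac{C}{\eps}\left(\frac{\log^{3/2}|H|}{\rho}+\log\frac1\delta\right)
\qquad\text{and}\qquad
m\ge\frac{C}{\eps}\left(\frac{\log^{2}|H|}{\rho^2}+\log\frac1\delta\right).
\]
\end{theorem}

A learner can always discard labels, so by \eqref{eq:minimax} the order of $n+m$ cannot be improved in general.

\subsection{A simpler problem: the known marginal}

Now suppose that $\mu$ is fixed and known, so that \eqref{eq:def} is required only for realizable distributions with this marginal. Unlabeled examples are then useless, since they can be included in the seed. (By Jensen's inequality, sharing them can only increase the probability of agreement.) Theorem \ref{thm:semi} thus gives, for every $H$ and every known $\mu$, a learner with
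\[
O\left(\frac{\log^{3/2}|H|}{\eps\rho}+\frac{\log(1/\delta)}{\eps}\right)
\]
examples. The hard instance of \cite{LMPS26} has a fixed marginal, and we see that no instance of this kind could have given an exponent above $3/2$. Our interface argument also applies to a version of their instance. It recovers their exponent, together with the factor $1/\rho$.

\begin{theorem}\label{thm:known}
Let $d\ge1$, $\eps\le2^{-7}$, $\delta\le1/32$ and $\rho\le2^{-14}$. There are a class $H$ with $\log|H|=d\log\lceil d^2/\rho^2\rceil$ and a marginal $\mu$ such that every $(\eps,\delta,\rho)$-learner for the known marginal $\mu$ has
\[
n\ \ge\ 2^{-20}\,\frac{d^{3/2}}{\eps\rho}.
\]
\end{theorem}

Hence the number of labels in Theorem \ref{thm:semi} is optimal for these classes, up to a factor $O(\log^{3/2}(d/\rho))$. We do not close this logarithmic gap.

\section{Difficulties of agreement without label noise}\label{sec:warmup}

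At first sight, noiseless labels should make agreement easy, since Alice and Bob never see conflicting evidence. This section explains why they do not. It is informal, and the proofs do not rely on it.

\subsection{One uncertain point}

Suppose that the domain consists of a heavy point $z_0$ with a known label, and a point $z_1$ with unknown mass $q$ and unknown label. The natural rule copies the label of $z_1$ if this point appears in the sample, and predicts $1$ otherwise. If the label is $-1$ and $q=1/n$, then with constant probability exactly one player sees $z_1$, and the outputs differ. We could instead copy the label only when the number $N$ of occurrences of $z_1$ exceeds a threshold $t$. The same failure then occurs at $q=t/n$.

As in \cite{BB20}, the remedy is to choose the threshold at random. Accuracy allows any $t\le n\eps/2$, and $\sqrt N$ has fluctuations of order $1$. If $\sqrt t$ is uniform on $[0,\sqrt{n\eps/2}]$, then the players disagree with probability $O(1/\sqrt{n\eps})$.

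\subsection{The root of the problem}

The two labelings of $z_1$ are joined by a continuous path of realizable distributions: decrease $q$ to $0$, flip the label, and increase $q$ again. The output has to change somewhere along this path. In \cite{BB20} an interface can be padded with compatible actions, because the players only have to avoid each other. Here the outputs must be equal, so every interface causes disagreement.

Now take $d$ uncertain points, each of mass at most of order $\eps/d$. In units of the statistical noise, each of the $d$ paths has length about $\sqrt{n\eps/d}$. Independent random thresholds give a disagreement probability of order $d\sqrt{d/(n\eps)}$. A better partition can replace the leading factor $d$ by $\sqrt d$, and we will show that it can do no more. The resulting probability is $d/\sqrt{n\eps}$, which is the rate of Theorems \ref{thm:lower} and \ref{thm:upper}. When $\mu$ is known these paths are no longer available to the environment, and the exponent drops.

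\section{Upper bound}\label{sec:upper}

This section contains the proof of Theorem \ref{thm:upper}. Each player estimates the vector of risks $L=(L(h))_{h\in H}$ and outputs the color of this estimate in a random partition of $\R^H$. We set
\[
p=\lceil\log|H|\rceil\le2\log|H|,\qquad \beta=\frac{2ep}{\eps}.
\]

\subsection{A random partition of the space of risks}

We add an extra symbol $\bot$ to $H$. For $v\in\R^H$ we define the weights
\[
w_h(v)=\Big(1-\frac{2v(h)}{\eps}\Big)_+^{\,p}\quad(h\in H),\qquad w_\bot(v)=\Big(1-\sum_{h\in H}w_h(v)\Big)_+ ,
\]
whose total is $W(v)=\max\big(1,\sum_{h\in H}w_h(v)\big)$. The seed consists of independent standard exponential variables $(E_g)_{g\in H\cup\{\bot\}}$, and the color of $v$ is
\[
\sigma(v)=\argmin_{g\in H\cup\{\bot\}}\ \frac{E_g}{w_g(v)} ,
\]
where division by $0$ gives $+\infty$. Two properties follow from the definition:
\begin{itemize}
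\item if $\sigma(v)=h\in H$, then $v(h)<\eps/2$;
\item if some coordinate of $v$ is zero, then $\sigma(v)\neq\bot$.
\end{itemize}
The next lemma is the usual guarantee of correlated sampling \cite{KT02,Hol07}, in its form with exponential clocks \cite{BNS13}.

\begin{lemma}\label{lem:clocks}
For all $v,v'\in\R^H$,
\[
\P\big(\sigma(v)\neq\sigma(v')\big)\le\frac{2}{W(v)}\sum_{h\in H}|w_h(v)-w_h(v')| .
\]
\end{lemma}

\begin{proof}
Write $w=w(v)$ and $w'=w(v')$. If $w_g,w'_g>0$, then $g$ is the minimizer for both vectors with probability
\[
\Big(\sum_{j}\max\big(w_j/w_g,\ w'_j/w'_g\big)\Big)^{-1}\ \ge\ \frac{\min(w_g,w_g')}{\sum_j\max(w_j,w_j')},
\]
where $j$ ranges over $H\cup\{\bot\}$. Summing over $g$, the colors differ with probability at most $\|w-w'\|_1/\sum_j\max(w_j,w'_j)\le\|w-w'\|_1/W(v)$. Finally $|w_\bot-w'_\bot|\le\sum_{h\in H}|w_h-w'_h|$.
\end{proof}

\subsection{The probability of crossing an interface}

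Let $\Delta$ be a sum of independent centered variables, each at most $B$ in absolute value, with total variance at most $V$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
\begin{equation}\label{eq:mgf}
\E e^{t\Delta}\le e^{t^2V}\qquad\text{for }|t|\le1/B .
\end{equation}
For a random estimate $\hL\in\R^H$, we define the bad event
\[
\cB=\big\{\text{some }h\in H\text{ has }L(h)>\eps\text{ and }\hL(h)<\eps/2\big\}.
\]
Outside $\cB$, the color $\sigma(\hL)$ is either $\bot$ or a hypothesis of risk at most $\eps$.

\begin{lemma}\label{lem:cross}
Let $\hL$ be independent of the seed. Assume that for each $h$ with $L(h)\le\eps$, the error $\Delta_h=\hL(h)-L(h)$ is a sum of independent centered variables, each at most $1/(2\beta)$ in absolute value, with total variance at most $V$. Then
\[
\P\big(\sigma(\hL)\neq\sigma(L)\big)\le12\beta\sqrt V+\P(\cB).
\]
\end{lemma}

\begin{proof}
We may assume $\beta^2V\le1/4$, since the bound is otherwise trivial. Let $b_h=\max(1-2L(h)/\eps,\,1/e)$. The function $t\mapsto t_+^p$ is convex and nondecreasing, so
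\[
|w_h(\hL)-w_h(L)|\le\Big(b_h+\frac{2|\Delta_h|}{\eps}\Big)^p-b_h^p\le b_h^p\big(e^{\beta|\Delta_h|}-1\big),
\]
where the last step uses $b_h\ge1/e$. If $L(h)\le\eps$, then the Cauchy--Schwarz inequality and \eqref{eq:mgf} with $t=\pm2\beta$ give
\[
\E\big[e^{\beta|\Delta_h|}-1\big]\le\E\big[\beta|\Delta_h|e^{\beta|\Delta_h|}\big]\le\beta\sqrt V\,\sqrt{2e^{4\beta^2V}}\le3\beta\sqrt V .
\]
Outside $\cB$, each $h$ with $L(h)>\eps$ has $w_h(\hL)=w_h(L)=0$. We apply Lemma \ref{lem:clocks} conditionally on $\hL$, with $v=L$, and obtain
\[
\P\big(\sigma(\hL)\neq\sigma(L)\big)\le\P(\cB)+\frac{6\beta\sqrt V}{W(L)}\sum_{h\in H}b_h^p .
\]
It remains to note that $\sum_hb_h^p\le\sum_hw_h(L)+|H|e^{-p}\le2W(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Each player computes the vector $\hL$ of empirical risks and outputs $\sigma(\hL)$, replacing $\bot$ by a fixed element of $H$. The assumption on $n$ implies $n\eps\ge2^{17}p^2/\rho^2+8\log(1/\delta)$. For any distribution $\cD$, the multiplicative Chernoff bound gives
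\[
\P(\cB)\le|H|e^{-n\eps/8}\le\min(\delta,\rho/4).
\]
If $\cD$ is realizable, then $\hL(h^*)=0$ and so $\sigma(\hL)\neq\bot$. The output therefore has risk at most $\eps$ outside $\cB$, which proves accuracy.

For any $\cD$, Lemma \ref{lem:cross} applies with $V=\eps/n$, because $1/n\le1/(2\beta)$. It gives
\[
\P\big(\sigma(\hL)\neq\sigma(L)\big)\le\frac{24e\,p}{\sqrt{n\eps}}+\frac\rho4\le\frac\rho2 .
\]
The color $\sigma(L)$ is the same for Alice and Bob, so they agree with probability at least $1-\rho$. \qed

\section{Upper bound with few labels}\label{sec:semi}

To prove Theorem \ref{thm:semi} we keep the partition and change the estimator. The players first learn an accurate classifier, without trying to agree on it. They use this classifier to label the unlabeled examples, and they remove the resulting bias with fresh labeled examples. This is the difference estimator of survey sampling, also used in prediction-powered inference \cite{ABFJZ23}. The point for us is that the correction vanishes wherever the first classifier is right, so its variance is very small.

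\subsection{Strategy}

Let $C_0$ be a large universal constant, and set
\[
n_0=\Big\lceil\frac{C_0}{\eps}\Big(\frac{p^{3/2}}{\rho}+\log\frac1\delta\Big)\Big\rceil,\qquad
m_0=\Big\lceil\frac{C_0}{\eps}\Big(\frac{p^{2}}{\rho^2}+\log\frac1\delta\Big)\Big\rceil\ \ge\ n_0 .
\]
Each player uses $2n_0$ labeled and $m_0$ unlabeled examples, as follows.
\begin{enumerate}
\item Choose any $\hh\in H$ consistent with the first $n_0$ labeled examples.
\item With the other labeled examples $(x_i,y_i)$ and the unlabeled examples $u_j$, compute
\[
\hL(h)=\frac1{m_0}\sum_{j=1}^{m_0}\one_{h(u_j)\neq\hh(u_j)}+\frac1{n_0}\sum_{i=1}^{n_0}\Big(\one_{h(x_i)\neq y_i}-\one_{h(x_i)\neq\hh(x_i)}\Big).
\]
\item Output $\sigma(\hL)$ if it belongs to $H$, and $\hh$ otherwise.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:semi}}

Let $\eta=L(\hh)$. A union bound gives $\P(\eta>t)\le|H|e^{-n_0t}$, and integrating this bound gives $\E\eta\le(\log|H|+1)/n_0\le2p/n_0$.

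We now condition on the first $n_0$ labeled examples. Then $\E\hL(h)=L(h)$ for every $h$. Each indicator in the first sum has variance at most $\mu(h\neq\hh)\le L(h)+\eta$. Each term of the second sum lies in $\{-1,0,1\}$ and vanishes when $\hh(x_i)=y_i$, so its variance is at most $\eta$. Hence $\Delta_h=\hL(h)-L(h)$ is a sum of independent centered variables bounded by $2/n_0\le1/(2\beta)$, with total variance at most
\begin{equation}\label{eq:variance}
\frac{L(h)+\eta}{m_0}+\frac{\eta}{n_0}\ \le\ \frac{L(h)}{m_0}+\frac{2\eta}{n_0}.
\end{equation}
If $\eta\le\eps<L(h)$, this variance is at most $3L(h)/n_0$. In that case \eqref{eq:mgf} with $t=-n_0/12$ and Markov's inequality give
\[
\P\big(\Delta_h\le-L(h)/2\big)\le\exp\Big(-\frac{n_0L(h)}{24}+\frac{n_0L(h)}{48}\Big)\le e^{-n_0\eps/48}.
\]
Removing the conditioning, we get for $C_0$ large enough
\[
\P\big(\cB\cup\{\eta>\eps\}\big)\le2|H|e^{-n_0\eps/48}\le\min(\delta,\rho/4).
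\]
Outside this event the output has risk at most $\eps$.

For replicability, we apply Lemma \ref{lem:cross} conditionally, with $V=\eps/m_0+2\eta/n_0$ from \eqref{eq:variance}. Jensen's inequality then yields
\[
\P\big(\sigma(\hL)\neq\sigma(L)\big)\le12\beta\sqrt{\frac{\eps}{m_0}+\frac{4p}{n_0^2}}+\frac\rho4
\le24e\left(\frac{p}{\sqrt{m_0\eps}}+\frac{2p^{3/2}}{n_0\eps}\right)+\frac\rho4\le\frac\rho2 ,
\]
again for $C_0$ large enough. Since $L(h^*)=0$, we have $\sigma(L)\neq\bot$. So both players output $\sigma(L)$ with probability at least $1-\rho$. \qed

\section{Lower bound}\label{sec:lower}

We turn to Theorem \ref{thm:lower}. The obstruction described in Section \ref{sec:warmup} takes the quantitative form of Lemma \ref{lem:interface}.

\subsection{The hard instance}

Let $d=\VC(H)-1\ge1$, and let $z_0,z_1,\dots,z_d$ be shattered by $H$. We set $\kappa=64\eps\le1/2$ and $\T=\R/2\pi\Z$. For $\theta\in\T^d$, the distribution $\cD_\theta$ is given by
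\[
\cD_\theta(z_i,1)=\frac\kappa d(\sin\theta_i)_+^2,\qquad
\cD_\theta(z_i,-1)=\frac\kappa d(\sin\theta_i)_-^2\qquad(1\le i\le d),
\]
\[
\cD_\theta(z_0,1)=1-\frac\kappa d\sum_{i=1}^d\sin^2\theta_i\ \ge\ \frac12 .
\]
In words, $z_i$ has mass $\kappa\sin^2\theta_i/d$ and label $\sign(\sin\theta_i)$. No point carries both labels, so every $\cD_\theta$ is realizable. We let $\Theta$ be uniform on $\T^d$.

\subsection{Proof skeleton}

A \emph{decision map} is a family $f=(f_s)_{s\in\{-1,1\}^d}$ of measurable functions $f_s:\T^d\to[0,1]$ with $\sum_sf_s=1$. We associate two numbers with it, a correlation and a disagreement:
\[
\cor(f)=\frac1d\,\E\sum_sf_s(\Theta)\sum_{i=1}^ds_i\sin\Theta_i,\qquad
\dis(f)=\E\sum_sf_s(\Theta)\big(1-f_s(\Theta)\big).
\]
Fix an $(\eps,\delta,\rho)$-learner $\cA$ with sample size $n$. For each value $\omega$ of the seed, we define a decision map by
\[
f^\omega_s(\theta)=\P_{S\sim\cD_\theta^n}\big(\cA(S,\omega)\text{ takes the values }s_1,\dots,s_d\text{ at }z_1,\dots,z_d\big).
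\]
Given $\theta$ and $\omega$, the outputs of Alice and Bob are independent. They differ on $\{z_1,\dots,z_d\}$ with probability $\sum_sf_s^\omega(\theta)(1-f_s^\omega(\theta))$. Therefore
\begin{equation}\label{eq:dis}
\E_\omega\dis(f^\omega)\le\rho .
\end{equation}
We will show that accuracy makes $\cor(f^\omega)$ large, that a small sample makes $f^\omega$ smooth, and that these two properties force $\dis(f^\omega)$ to be large.

\subsection{Constraints on the functions $f_s$}

We begin with accuracy.

\begin{lemma}\label{lem:cor}
We have $\E_\omega\cor(f^\omega)\ge1/4$.
\end{lemma}

\begin{proof}
Define
\[
\miss(s,\theta)=\frac1d\sum_{i:\ s_i\sin\theta_i<0}|\sin\theta_i|\ \in[0,1],
\]
so that $\frac1d\sum_is_i\sin\theta_i=\frac1d\sum_i|\sin\theta_i|-2\miss(s,\theta)$. Suppose that a classifier takes the values $s$ at $z_1,\dots,z_d$ and has risk at most $\eps$ under $\cD_\theta$. Then
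\[
\frac1d\sum_{i:\ s_i\sin\theta_i<0}\sin^2\theta_i\le\frac\eps\kappa=\frac1{64},
\]
and the Cauchy--Schwarz inequality gives $\miss(s,\theta)\le1/8$. Thus, for every $\theta$, the output of $\cA$ satisfies $\miss(s,\theta)\le1/8$ with probability at least $15/16$ over the sample and the seed. Since $\E|\sin\Theta_i|=2/\pi$, we obtain
\begin{equation}\label{eq:cor}
\E_\omega\cor(f^\omega)\ge\frac2\pi-2\Big(\frac18+\frac1{16}\Big)\ge\frac14 .
\end{equation}
This proves the lemma.
\end{proof}

The second constraint plays the role of the regularity lemma of \cite{BB20}. It is the reason for squaring $\sin\theta_i$ in the definition of $\cD_\theta$: the Fisher information stays bounded when a label flips. We write $|\cdot|$ for the Euclidean norm.

\begin{lemma}\label{lem:regular}
For all $\omega$ and $s$, the function $f^\omega_s$ is continuously differentiable, and $|\nabla f_s^\omega|\le9\sqrt{n\eps/d}$.
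\end{lemma}

\begin{proof}
The function $f_s^\omega$ is a polynomial in the masses of $\cD_\theta$, and these masses are continuously differentiable in $\theta$. By continuity, it is enough to bound the gradient at points where no $\sin\theta_i$ vanishes. Near such a point the support of $\cD_\theta$ is constant.

Fix a unit vector $u\in\R^d$, and let $\psi=\partial_u\log\cD_\theta$ be the score of one example. It is centered under $\cD_\theta$, and its variance is
\[
\frac{4\kappa}{d}\sum_{i=1}^du_i^2\cos^2\theta_i+\frac{1}{\cD_\theta(z_0,1)}\Big(\frac\kappa d\sum_{i=1}^du_i\sin2\theta_i\Big)^2\ \le\ \frac{4\kappa}d+\frac{2\kappa^2}d\ \le\ \frac{5\kappa}d .
\]
Let $J(S)$ be the indicator of the event defining $f_s^\omega$, where $S=(S_1,\dots,S_n)$. Then
\[
|\partial_uf_s^\omega(\theta)|=\Big|\E\Big[\Big(J(S)-\frac12\Big)\sum_{j=1}^n\psi(S_j)\Big]\Big|\le\frac12\sqrt{\frac{5n\kappa}{d}}=\sqrt{\frac{80\,n\eps}{d}} .\qedhere
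\]
\end{proof}

The last constraint holds for all smooth decision maps. It says that a partition of the torus which is correlated with the signs of the $\sin\theta_i$ has interfaces of total area at least of order $\sqrt d$, and that these interfaces have width at least of order $1/R$.

\begin{lemma}\label{lem:interface}
Let $f$ be a decision map such that every $f_s$ is continuously differentiable with $|\nabla f_s|\le R$. Then
\[
\cor(f)\le\Big(1+\frac{6R}{\sqrt d}\Big)\dis(f).
\]
\end{lemma}

\begin{proof}
Let $\chi(t)=3t^2-2t^3$. For $t\in[0,1]$ we have
\[
|\chi(t)-t|=t(1-t)|2t-1|\le t(1-t),\qquad\chi'(t)=6t(1-t).
\]
Fix $s$. Since $|\sum_is_i\sin\Theta_i|\le d$, the first relation gives
\[
\E\Big[f_s(\Theta)\sum_is_i\sin\Theta_i\Big]\le\E\Big[\chi(f_s(\Theta))\sum_is_i\sin\Theta_i\Big]+d\,\E\big[f_s(\Theta)(1-f_s(\Theta))\big].
\]
We integrate by parts on each circle, and then use the Cauchy--Schwarz inequality in $\R^d$:
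\begin{align*}
\E\Big[\chi(f_s(\Theta))\sum_is_i\sin\Theta_i\Big]
&=\E\Big[\chi'(f_s(\Theta))\sum_is_i\cos\Theta_i\ \partial_if_s(\Theta)\Big]\\
&\le6R\sqrt d\ \E\big[f_s(\Theta)(1-f_s(\Theta))\big].
\end{align*}
Summing over $s$ and dividing by $d$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We apply Lemma \ref{lem:interface} to each $f^\omega$, with the value of $R$ given by Lemma \ref{lem:regular}, and we average over $\omega$. By Lemma \ref{lem:cor} and \eqref{eq:dis},
\[
\frac14\le\Big(1+\frac{54\sqrt{n\eps}}{d}\Big)\rho .
\]
Since $\rho\le1/8$, this implies $\sqrt{n\eps}\ge d/(432\rho)$. As $432^2\le2^{18}$ and $d\ge\VC(H)/2$, the theorem follows. \qed

\begin{remark}\label{rk:delta}
For completeness, here is the classical bound used in \eqref{eq:minimax}. Give $z_1$ mass $2\eps$ and a uniformly random label, and put the remaining mass on $(z_0,1)$. When $z_1$ is absent from the sample, any learner has risk at least $2\eps$ with probability at least $1/2$. Hence $(1-2\eps)^n\le2\delta$, which gives $n=\Omega(\log(1/\delta)/\eps)$ in our range of parameters.
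\end{remark}

\section{Lower bound with a known marginal}\label{sec:known}

It remains to prove Theorem \ref{thm:known}. With a fixed marginal, the decision maps no longer satisfy a useful gradient bound. We will smooth them with the heat kernel, as in Ledoux's proof of Buser's inequality \cite{Led94}, and show that this increases the disagreement by at most a constant factor. The product of half-circles below, and the use of spectral analysis to study it, follow \cite{LMPS26}.

\subsection{The hard instance}

The domain is $\{z_0\}\cup(\{1,\dots,d\}\times\T)$. With $\kappa=64\eps$ as before, the marginal $\mu$ gives mass $1-\kappa$ to $z_0$ and spreads mass $\kappa$ uniformly over the $d$ circles. For $\theta\in\T^d$ we define
\[
h_\theta(z_0)=1,\qquad h_\theta(i,u)=\sign\big(\cos(u-\theta_i)\big),
\]
with $\sign(0)=1$. Let $k=\lceil d^2/\rho^2\rceil$. The class $H$ consists of the $k^d$ functions $h_\theta$ for which every $\theta_i$ is a multiple of $2\pi/k$.

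Fix an $(\eps,\delta,\rho)$-learner $\cA$ for this marginal, defined arbitrarily on samples that are not consistent with $H$. We may assume $n\kappa\le d^2/\rho$, since the theorem holds otherwise. For any $\theta\in\T^d$, a nearest grid point $\bar\theta$ satisfies $\mu(h_\theta\neq h_{\bar\theta})\le\kappa/k\le\eps$. So $h_\theta$ and $h_{\bar\theta}$ label a sample identically, except with probability at most $n\kappa/k\le\rho$. Consequently, when the labels come from \emph{any} $h_\theta$:
\begin{itemize}
\item Alice and Bob disagree with probability at most $3\rho$;
\item the output $h$ satisfies $\mu(h\neq h_\theta)\le2\eps$ with probability at least $1-\delta-\rho\ge15/16$.
\end{itemize}

To a classifier $h$ we associate the signs
\[
s_i(h)=\sign\big(c_i(h)\big),\qquad\text{where }c_i(h)=\frac14\int_0^{2\pi}h(i,u)\sin u\,du .
\]
We have $c_i(h_\theta)=\sin\theta_i$. If $h$ differs from $h_\theta$ on a fraction $e_i$ of the $i$-th circle, then $|c_i(h)-\sin\theta_i|\le\pi e_i$. In particular, $s_i(h)\sin\theta_i<0$ implies $|\sin\theta_i|\le\pi e_i$. If $\mu(h\neq h_\theta)\le2\eps$, then $\frac1d\sum_ie_i\le1/32$, and so $\miss(s(h),\theta)\le\pi/32\le1/8$.

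Let $f_s^\omega(\theta)$ now denote the probability that $s(\cA(S,\omega))=s$ when $S$ is labeled by $h_\theta$. The arguments that gave \eqref{eq:dis} and \eqref{eq:cor} show that
\begin{equation}\label{eq:known}
\E_\omega\dis(f^\omega)\le3\rho,\qquad\E_\omega\cor(f^\omega)\ge\frac14 .
\end{equation}

\subsection{Smoothing the decision maps}

Let $\tau=\min(1,d/(n\kappa))$, let $G$ be a standard Gaussian vector in $\R^d$, and define the decision map
\[
F^\omega(\theta)=\E_G\,f^\omega(\theta+\tau G).
\]

\begin{lemma}\label{lem:smooth}
For every $\omega$, we have $\dis(F^\omega)\le65\dis(f^\omega)$.
\end{lemma}

\begin{proof}
We drop $\omega$ from the notation. We view decision maps as vector-valued elements of $L^2(\T^d)$, for the uniform probability measure, so that $\dis(f)=1-\|f\|^2$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\dis(F)=\dis(f)+\sum_{\xi\in\Z^d}\big(1-e^{-\tau^2|\xi|^2}\big)|\widehat f(\xi)|^2 .
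\end{equation}

Let $X\sim\mu^n$ be the sample without its labels. Let $\phi^X(\theta)$ be the standard basis vector that indicates the signs of the output when $X$ is labeled by $h_\theta$. Then $f=\E_X\phi^X$ and $\|\phi^X\|=1$, so
\[
\E_X\|\phi^X-f\|^2=1-\|f\|^2=\dis(f).
\]
For each point $(i,u)$ of $X$, cut the $i$-th factor of $\T^d$ at $u\pm\pi/2$. This divides the torus into products of arcs, where an uncut circle counts as one arc of length $2\pi$. The labels of $X$, and hence $\phi^X$, are constant on the interior of each such box. Let $\Pi_X$ be the orthogonal projection that averages a function over each box. Then $\|f-\Pi_Xf\|\le\|f-\phi^X\|$.

The law of $X$ is invariant under rotations of the circles. Hence the operator $\E_X\Pi_X$ commutes with the translations of $\T^d$, and it is a Fourier multiplier, say $\lambda(\xi)$. We obtain
\begin{equation}\label{eq:dirichlet}
\sum_{\xi\in\Z^d}\big(1-\lambda(\xi)\big)|\widehat f(\xi)|^2=\E_X\|f-\Pi_Xf\|^2\le\dis(f).
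\end{equation}
To compute $\lambda$, let $\ell_j$ be the length of the arc containing $\Theta_j$, where $\Theta$ is independent of $X$, and write $\sinc t=(\sin t)/t$. Applying $\Pi_X$ to the character of frequency $\xi$ and taking the expected squared norm gives
\[
\lambda(\xi)=\E\prod_{j=1}^d\sinc^2(\xi_j\ell_j/2).
\]
The expected number of cuts in $[\Theta_j,\Theta_j+\tau]$ is $n\kappa\tau/(\pi d)\le1/2$, so $\P(\ell_j\ge\tau)\ge1/2$. We also have
\[
\sinc^2(t/2)\le1-\frac{\min(1,t^2)}{16}\qquad(t\in\R).
\]
Indeed, for $|t|\le1$ this follows from $\sinc^2(t/2)\le1-t^2/12+t^4/360$. The left side is decreasing on $[1,2\pi]$, and it is at most $4/t^2$ beyond.

Now fix $\xi\neq0$, and set $a_j=\min(1,\tau^2\xi_j^2)/16$, $a=\sum_ja_j$ and $Y=\sum_ja_j\one_{\ell_j\ge\tau}$. The last two bounds give $\lambda(\xi)\le\E e^{-Y}$ and $\E Y\ge a/2$. Since $0\le Y\le a$, concavity gives $1-e^{-Y}\ge(Y/a)(1-e^{-a})$. Moreover $a\ge\min(1,\tau^2|\xi|^2)/16$, and $1-e^{-x}\ge x/2$ on $[0,1]$. Therefore
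\[
1-\lambda(\xi)\ \ge\ \frac{1-e^{-a}}2\ \ge\ \frac{\min(1,\tau^2|\xi|^2)}{64}\ \ge\ \frac{1-e^{-\tau^2|\xi|^2}}{64}.
\]
By \eqref{eq:dirichlet}, the sum in \eqref{eq:parseval} is at most $64\dis(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:known}}

Each $F_s^\omega$ is smooth. For a unit vector $u$, differentiating the Gaussian density gives
\[
|\partial_uF_s^\omega(\theta)|=\frac1\tau\Big|\E_G\Big[\Big(f_s^\omega(\theta+\tau G)-\frac12\Big)\langle G,u\rangle\Big]\Big|\le\frac1{2\tau}.
\]
Smoothing multiplies the function $\sin\theta_i$ by $e^{-\tau^2/2}$, so $\cor(F^\omega)=e^{-\tau^2/2}\cor(f^\omega)$. We apply Lemma \ref{lem:interface} to $F^\omega$ with $R=1/(2\tau)$ and average over $\omega$. With \eqref{eq:known}, Lemma \ref{lem:smooth} and $\tau\le1$, this gives
\[
\frac18\ \le\ \frac{e^{-\tau^2/2}}{4}\ \le\ \Big(1+\frac{3}{\tau\sqrt d}\Big)\,195\rho .
\]
Since $195\rho\le1/16$, we deduce $\tau\le9360\rho/\sqrt d<2^{14}\rho/\sqrt d\le1$. Hence $\tau=d/(n\kappa)$, and
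\[
n=\frac{d}{64\,\eps\,\tau}\ \ge\ 2^{-20}\,\frac{d^{3/2}}{\eps\rho},
\]
as claimed. \qed

\end{document}
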